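\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,bm,enumitem,hyperref}

\newcommand{\R}{\mathbb R}\newcommand{\CC}{\mathbb C}\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}\newcommand{\Q}{\mathbb Q}\newcommand{\IH}{\mathbb H}
\newcommand{\CF}{\mathcal F}\newcommand{\CL}{\mathcal L}\newcommand{\CP}{\mathcal P}
\newcommand{\CU}{\mathcal U}\newcommand{\CN}{\mathcal N}\newcommand{\CI}{\mathcal I}
\newcommand{\MM}{\mathfrak M}\newcommand{\FF}{\mathfrak F}
\newcommand{\bx}{\bm x}\newcommand{\by}{\bm y}\newcommand{\bk}{\bm k}
\newcommand{\bv}{\bm v}\newcommand{\ba}{\bm a}\newcommand{\bmm}{\bm m}
\newcommand{\bff}{\bm f}\newcommand{\wh}{\widehat}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\sgn}{sgn}\DeclareMathOperator{\im}{Im}\DeclareMathOperator{\re}{Re}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
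\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{leftmargin=*,label={\rm(\arabic*)}}

\title{A Converse Theorem for Higher Depth False Theta Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bringmann, Kaszian, Milas, and Nazaroglu completed false theta functions with sign factors along arbitrary real vectors. They proved that the limit of the completion is a false modular form if these vectors lie in the lattice. We replace this hypothesis by a necessary and sufficient condition, valid for all polyhedral cones in every rank. We first recover the completion from the $q$-series by an explicit average of Kloosterman sums. We then show that the limit is a false modular form, with any completion, weight, and depth, if and only if the contributions of the irrational walls cancel. The same condition characterizes holomorphic quantum modularity of moderate growth.
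\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Statement of Results}

Inserting sign factors into the theta series of a positive definite lattice usually destroys its modularity. The resulting false theta functions occur as characters of logarithmic vertex algebras and as invariants of plumbed $3$-manifolds. Their modular behavior was explained by Bringmann and Nazaroglu \cite{BN} for one sign factor, and by Bringmann, Kaszian, Milas, and Nazaroglu \cite{BKMN} for any number of them. The main theorem \cite[Theorem 1.1]{BKMN} has two halves with different hypotheses. A modular completion exists for sign factors along arbitrary linearly independent real vectors, but its limit is shown to be a false modular form only for lattice vectors. For example, with $e(z):=e^{2\pi iz}$ and $q:=e(\tau)$, the series
\begin{equation}\label{eq:fb}
f_b(\tau):=\sum_{\bm n\in\Z^2}\sgn\big(n_1+\sqrt b\,n_2\big)\sgn\big(n_1-\sqrt b\,n_2\big)\,q^{n_1^2+bn_2^2}
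\end{equation}
has a completion for every $b\in\N$, while the second half of the theorem applies only if $b$ is a square. In this paper we determine exactly when the conclusion of the second half holds. In particular, $f_b$ is not a false modular form for any other $b$.

We begin with the series to be studied. Let $Q$ be a positive definite rational quadratic form on $\Q^n$, and write $\bx\cdot\by$ for the bilinear form with $\bx\cdot\bx=2Q(\bx)$. Lengths, orthogonality, and volumes refer to this form. A nonzero vector of $\R^n$ is \emph{rational} if it is a real multiple of an element of $\Q^n$, and \emph{irrational} otherwise. A function $\chi:\Q^n\to\CC$ is \emph{periodic} if it is supported on a lattice and invariant under a sublattice of full rank. A \emph{kernel} $\phi$ is a polynomial in finitely many functions $\sgn(\bmm_j\cdot\bx)$, where $\sgn(0):=0$ and the $\bmm_j\in\R^n\setminus\{\bm0\}$ are arbitrary. We denote the dimension of their span by $r$. The indicator function of any polyhedral cone is a kernel. The \emph{false theta function} of $(Q,\chi,\phi)$ and its \emph{completion} are
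\[
F(\tau):=\sum_{\bx\in\Q^n}\chi(\bx)\phi(\bx)q^{Q(\bx)},\qquad
\wh\Psi(\tau,u)=\wh\Psi_{\chi,\phi}(\tau,u):=\sum_{\bx\in\Q^n}\chi(\bx)E_\phi(u\bx)q^{Q(\bx)},
\]
where $E_\phi(\bx):=\int_{\R^n}\phi(\by)e^{-2\pi Q(\by-\bx)}d\by$ is a generalized error function in the sense of \cite{ABMP}. Here $(\tau,u)$ lies in
\[
\mathcal D:=\{(\tau,u)\in\IH\times\CC^\times:\ w:=\tau+iu^2\in\IH\}.
\]
The series of \cite{BKMN}, with elliptic variables set to zero, are the case in which $\phi$ is a product of $r$ signs along independent vectors and $u=-i\sqrt{i(w-\tau)}$. Writing $\phi^*(\bx):=\lim_{u\to+\infty}E_\phi(u\bx)$, the limit of the completion is
\[
\psi(\tau):=\lim_{u\to+\infty}\wh\Psi(\tau,u)=\sum_{\bx\in\Q^n}\chi(\bx)\phi^*(\bx)q^{Q(\bx)} .
\]
It differs from $F$ only in the terms with some $\bmm_j\cdot\bx=0$. A \emph{datum of rank $n$} is a finite formal sum of triples $(Q,\chi,\phi)$ with the same $n$. All series are extended additively to data, $r$ denotes the largest value that occurs, and we suppress the sum from the notation.

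Our first result says that the completion is determined by the $q$-series. Let $\chi^\vee$ be the periodic function dual to $\chi$ under Poisson summation (see \eqref{eq:poisson}). Modular inversion takes $\wh\Psi_{\chi^\vee,\phi}$ to a constant multiple of $\wh\Psi_{\chi,\phi}$. For $D\in\N$, let $\CP_X$ be the set of primes $p\equiv1\pmod D$ in $[X,2X]$. For such $p$ and $\nu,N\in\frac1D\Z$, put
\[
e_p(\nu):=e\left(\frac{(1-p)\nu}p\right),\qquad
K_p(\nu,N):=\sum_{a=1}^{p-1}\left(\frac ap\right)^ne_p(a\nu+\bar aN),
\]
where $a\bar a\equiv1\pmod p$. Finally set $u_\sigma:=e^{\pi i/4}\sqrt\sigma$, using the principal square root.

\begin{thm}\label{thm:inv}
Let $F=\sum_\nu\alpha(\nu)q^\nu$ come from a datum of rank $n\ge1$. If $D$ is sufficiently divisible, then for all $N\in\frac1D\Z$ and $\sigma\in\IH$ we have
\[
(-i\sigma)^{\frac n2}e(N\sigma)\sum_{Q(\bk)=N}\chi^\vee(\bk)E_\phi(u_\sigma\bk)
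=\lim_{X\to\infty}\frac1{|\CP_X|}\sum_{p\in\CP_X}\sum_\nu\frac{\alpha(\nu)K_p(\nu,N)}{p^{\frac n2+1}}\,e\left(-\frac{\nu}{p^2\sigma}\right).
\]
In particular, two data of rank $n$ with the same false theta function have the same completion.
\end{thm}

To state a converse, we have to fix the conventions in the definition of false modular forms from \cite{BKMN}. For $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\SL_2(\Z)$ and $k\in\frac12\Z$, let\footnote{Working with $u$ absorbs the sign factor $\chi_{\tau,w}(\gamma)$ of \cite{BKMN}.}
\[
\gamma(\tau,u):=\left(\gamma\tau,\frac u{\sqrt{c\tau+d}\sqrt{cw+d}}\right),\qquad
\big(\wh f|_k\gamma\big)(\tau,u):=(c\tau+d)^{-k}\wh f(\gamma(\tau,u)).
\]
A holomorphic function on $\mathcal D$ is \emph{modular of weight $k$} if it is a component of a holomorphic vector $\bff$ with $\bff|_k\gamma=\rho(\gamma)\bff$, where all $\rho(\gamma)$ are unitary and $\rho\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ has finite order. By inducing the multiplier, this covers all subgroups of finite index. Let $\wh\FF^0_k=\MM_k$ be the space of weakly holomorphic modular forms in this sense. For $d\geq1$, the space $\wh\FF_k^d$ consists of the functions $\wh f$ that are modular of weight $k$, have a limit $f(\tau)$ as $u\to+\infty$, and satisfy
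\begin{equation}\label{eq:false}
\frac{\partial\wh f}{\partial w}=\sum_ju^{2r_j}\,\wh g_j(\tau,u)\,h_j(w)\qquad\text{with finitely many }\wh g_j\in\wh\FF^{d-1}_{k+r_j},\ h_j\in\MM_{2+r_j}.
\end{equation}
Then $f$ is a \emph{false modular form} of weight $k$ and depth at most $d$, with completion $\wh f$.

We also use a version of Zagier's holomorphic quantum modular forms (see \cite{GZ}), which makes no reference to completions. Let $\mathcal C:=\{\tau\in\CC:|\im\tau|<|\re\tau|\}$. A \emph{moderate quantum modular form} is a component of a holomorphic vector $\bff$ on $\IH$ such that
\begin{equation}\label{eq:quantum}
\bff(\tau+1)=\rho\bff(\tau)\quad(\tau\in\IH),\qquad \bff(-1/\tau)=\Omega(\tau)\bff(\tau)\quad(\tau\in\IH\cap\mathcal C).
\end{equation}
Here $\rho$ has finite order, and the matrix $\Omega$ is holomorphic and $O(|\tau|^A+|\tau|^{-A})$ on all of $\mathcal C$ for some $A$.

It remains to describe the cancellation. For a unit vector $\bv$, put $\bx_\perp:=\bx-(\bv\cdot\bx)\bv$ and define the jump
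\[
\partial_{\bv}\phi(\bx):=\lim_{\varepsilon\to0^+}\big(\phi(\bx_\perp+\varepsilon\bv)-\phi(\bx_\perp-\varepsilon\bv)\big).
\]
This is a kernel built from the projections of the $\bmm_j$ to $\bv^\perp$. We call $\bv$ a \emph{wall} of $\phi$ if the jump does not vanish almost everywhere, which forces $\bv$ to be parallel to some $\bmm_j$. A \emph{frame} of $\phi$ is a sequence $V=(\bv_1,\dots,\bv_d)$, $d\ge0$, in which each $\bv_j$ is a wall of $\partial_{\bv_{j-1}}\cdots\partial_{\bv_1}\phi$. Frames are orthonormal, finite in number, and of length at most $r$. In sums over walls and frames, we count $\bv$ and $-\bv$ only once. We write $\partial_V:=\partial_{\bv_d}\cdots\partial_{\bv_1}$ and $V\cdot\bx:=(\bv_1\cdot\bx,\dots,\bv_d\cdot\bx)$. Define $I(\emptyset;u):=1$ and
\begin{equation}\label{eq:I}
I(a_1,\dots,a_d;u):=\int_0^ua_1e^{-\pi a_1^2t^2}I(a_2,\dots,a_d;t)\,dt .
\end{equation}
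By Lemma \ref{lem:exp} below,
\begin{equation}\label{eq:frames}
\wh\Psi=\sum_VE_{\partial_V\phi}(\bm0)\,\Xi_V,\qquad\text{where}\quad \Xi_V(\tau,u):=\sum_{\bx}\chi(\bx)I(V\cdot\bx;u)q^{Q(\bx)}.
\end{equation}
Let $\wh\Psi^{\rm rat}$ be the part of this sum coming from \emph{rational frames}, those that consist of rational vectors. For $N\in\Q$ and a \emph{word} $\ba\in\R_{>0}^d$, we also define the finite sum
\[
\beta(N,\ba):=\sum_{V=(\bv_1,\dots,\bv_d)}\ \sum_{\substack{Q(\bx)=N\\ |\bv_j\cdot\bx|=a_j\text{ for all }j}}\chi(\bx)\,(\partial_V\phi)^*(\bx)\prod_{j=1}^d\sgn(\bv_j\cdot\bx).
\]

Our main result is the following.

\begin{thm}\label{thm:main}
For every datum of rank $n$, the following are equivalent.
\begin{enumerate}
\item The function $\psi$ is a finite sum of false modular forms, with arbitrary weights, depths, and completions.
\item The function $\psi$ is a moderate quantum modular form.
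\item We have $\beta(N,\ba)=0$ whenever one of the numbers $a_j^2$ is irrational.
\item We have $\wh\Psi=\wh\Psi^{\rm rat}$.
\item The function $\psi$ is a false modular form of weight $\frac n2$ and depth at most $r$, with completion $\wh\Psi$.
\end{enumerate}
Moreover, there is a unique decomposition $F=\psi_n+\dots+\psi_0$ in which $\psi_j$ is the limit of the completion of a datum of rank $j$, and $\psi_n=\psi$. The function $F$ is a finite sum of false modular forms if and only if every $\psi_j$ satisfies the conditions above.
\end{thm}

If all $\bmm_j$ are rational, then (4) is trivial, and (5) is the assertion of \cite[Theorem 1.1 (3)]{BKMN}. In the setting of that theorem, the criterion has the following consequences.

\begin{cor}\label{cor:main}
Let $\bmm_1,\dots,\bmm_r\in\R^n$ be linearly independent, and let $\phi(\bx)=\prod_{j=1}^r\sgn(\bmm_j\cdot\bx)$.
\begin{enumerate}
\item If all $\bmm_j$ are irrational, then $\psi$ is a false modular form if and only if it equals the ordinary theta function $E_\phi(\bm0)\sum_{\bx}\chi(\bx)q^{Q(\bx)}$. For odd $r$, this means $\psi=0$.
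\item Suppose that $\bmm_1,\dots,\bmm_s$ are rational, and that for no $j>s$ is the span of $\bmm_1,\dots,\bmm_s,\bmm_j$ defined over $\Q$. Then $\psi$ is a false modular form if and only if it is a linear combination of the limits attached to $\chi$ and the rational kernels $\prod_{j\in S}\sgn(\bmm_j\cdot\bx)$ with $S\subseteq\{1,\dots,s\}$.
\item Let $\Lambda\subset\Q^n$ be a lattice. The series $\sum_{\bx\in\Lambda+\bm\mu}\phi(\bx)q^{Q(\bx)}$ is a sum of false modular forms for all $\bm\mu\in\Q^n$ if and only if all $\bmm_j$ are rational. If one $\bmm_j$ is irrational, then the $\bm\mu$ for which it is such a sum lie, modulo $\Lambda$, on finitely many rational affine hyperplanes.
\end{enumerate}
\end{cor}

\begin{rem}
Completions in $\wh\FF_k^d$ are not unique. One may add $g(\tau)h(w)$, where $g\in\MM_k$ and $h$ is a modular function of higher level that vanishes at $i\infty$. So the implication from (1) to (5) cannot be proved by inspecting $\wh\Psi$ alone.
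\end{rem}

\begin{rem}
Condition (4) expresses $\psi$ through iterated Eichler integrals of unary theta functions. We do not know whether it always makes $\psi$ a linear combination of false theta functions with rational kernels. We prove this only under the hypotheses of Corollary \ref{cor:main} (1) and (2).
\end{rem}

Besides \cite{BKMN,BN}, the closest earlier results are the following. Murakami \cite{Mu} proved quantum modular transformation laws for false theta functions of every rank whose sign vectors are integral. Folsom, Kohnen, and Robins \cite{FKR} obtained non-modularity results, in the classical sense, for theta series of cones with irrational spherical volume. The idea behind Theorem \ref{thm:inv} is that boundary values at fractions with large denominator average to an Eichler integral. In weight two, this is the conjecture of Mazur, Rubin, and Stein proved in \cite{DHKL}.

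The remaining sections proceed as follows. Section \ref{sec:error} collects what we need about generalized error functions. In Section \ref{sec:inv} we prove Theorem \ref{thm:inv} with a power saving and with no Diophantine condition on the walls. In Section \ref{sec:ford} we show that false and quantum modular forms oscillate only with rational frequencies along Ford circles. In Section \ref{sec:cancel} we transfer this property to the completion and prove Theorem \ref{thm:main}. Section \ref{sec:ex} contains the proof of Corollary \ref{cor:main}, a geometric form of the criterion for generic cones, and examples.

\section{Generalized Error Functions of Polyhedral Kernels}\label{sec:error}

Since $E_\phi(u\bx)=\int\phi(\bx+\by/u)e^{-\pi|\by|^2}d\by$ for $u>0$, the limit $\phi^*(\bx)$ exists and depends only on the signs of the $\bmm_j\cdot\bx$. Hence $\phi^*$ is a kernel, and it agrees with $\phi$ away from the hyperplanes $\bmm_j^\perp$. Along with \eqref{eq:I}, we use iterated integrals based at infinity. They are the entire functions given by $J(\emptyset;u):=1$ and
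\[
J(a_1,\dots,a_d;u):=-\int_u^{u+\infty}a_1e^{-\pi a_1^2t^2}J(a_2,\dots,a_d;t)\,dt .
\]
Both $I$ and $J$ are odd in each $a_j$. For products of signs, the first formula in the next lemma is found in \cite[Section 2]{BKMN}, building on \cite{ABMP,Na}.

\begin{lem}\label{lem:exp}
For $\bx\in\R^n$ and $u\in\CC$, we have
\[
E_\phi(u\bx)=\sum_VE_{\partial_V\phi}(\bm0)\,I(V\cdot\bx;u)=\sum_V(\partial_V\phi)^*(\bx)\,J(V\cdot\bx;u).
\]
Moreover, $I(a_1,\dots,a_d;u)=\sum_{l=0}^dJ(a_1,\dots,a_l;u)\,I(a_{l+1},\dots,a_d;\infty)$.
\end{lem}

\begin{proof}
The distributional gradient of $\phi$ is $\sum_{\bv}\bv\,\partial_{\bv}\phi(\by)\,\delta(\bv\cdot\by)$, summed over the walls. Convolving it with the Gaussian gives
\begin{equation}\label{eq:der}
\frac{\partial}{\partial u}E_\phi(u\bx)=\sum_{\bv}(\bv\cdot\bx)e^{-\pi(\bv\cdot\bx)^2u^2}E_{\partial_{\bv}\phi}(u\bx).
\end{equation}
By induction on $r$, respectively on $d$, the two sides of each claimed identity have the same derivative. They agree at $u=0$ for the first identity, and as $u\to+\infty$ for the identities involving $J$.
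\end{proof}

Write $|\ba|^2:=\sum_ja_j^2$. The bound $|I(\ba;u)|\le\max(1,|e^{-\pi|\ba|^2u^2}|)\prod_j|a_ju|$ shows that $\Xi_V$ converges locally uniformly for $\tau,w\in\IH$. This proves \eqref{eq:frames}. The second formula of the lemma gives
\begin{equation}\label{eq:beta}
\wh\Psi(\tau,u)=\sum_Nq^N\sum_{\ba}\beta(N,\ba)J(\ba;u),
\end{equation}
where the inner sum is finite and runs over words of all lengths. The next lemma shows that the numbers $\beta(N,\ba)$ depend only on the function $\wh\Psi$. Its proof is a standard argument for iterated integrals; compare \cite{DDMS}.

\begin{lem}\label{lem:ind}
For every word $\ba$, the function $e^{\pi|\ba|^2u^2}J(\ba;u)$ has an asymptotic expansion $P_{\ba}\in\CC[[u^{-1}]]$ as $u\to\infty$ with $|\arg u|\le\frac\pi3$. For each $\lambda$, the series $P_{\ba}$ with $|\ba|^2=\lambda$ are linearly independent. Consequently, all the functions $J(\ba;u)$ are linearly independent.
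\end{lem}

\begin{proof}
The expansions follow by induction on the length, using repeated integration by parts in $\int_u^{u+\infty}e^{-\pi\lambda t^2}t^{-l}dt$. They may be differentiated termwise.

Consider the differential field of formal sums $\sum_{\lambda\in\R}g_\lambda e^{-\pi\lambda u^2}$, where $g_\lambda\in\CC((u^{-1}))$ and only finitely many $\lambda$ occur below any bound. Let $\mathcal K$ be the subfield in which all $g_\lambda$ lie in $\CC(u)$. For $\lambda\ne0$ and $0\ne g\in\CC(u)$, the function $g'-2\pi\lambda ug$ is not constant, since it has a pole if $g$ has one and is a polynomial of positive degree otherwise. Therefore the constants of $\mathcal K$ are $\CC$, and no nonzero linear combination of the $e^{-\pi\lambda u^2}$ with $\lambda>0$ is a derivative in $\mathcal K$.

We claim that the elements $\mathsf J_{\ba}:=e^{-\pi|\ba|^2u^2}P_{\ba}$ are linearly independent over $\mathcal K$. Otherwise choose a relation $\sum g_{\ba}\mathsf J_{\ba}=0$ in which the maximal length $d$, and then the number of words of length $d$, is minimal. Clearly $d\ge1$. Normalize so that $g_{(b,\bm b)}=1$ for one word $(b,\bm b)$ of length $d$. Differentiation gives
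\[
\sum_{\ba}\Big(g_{\ba}'+\sum_{a>0}ae^{-\pi a^2u^2}g_{(a,\ba)}\Big)\mathsf J_{\ba}=0 .
\]
This relation has fewer words of length $d$, so all its coefficients vanish. The words of length $d$ show that the $g_{(a,\bm b)}$ are constants. The word $\bm b$ then shows that the nonzero element $\sum_aae^{-\pi a^2u^2}g_{(a,\bm b)}$ is a derivative in $\mathcal K$, a contradiction.

For the last assertion, let $u\to+\infty$ in a linear relation and consider the smallest $|\ba|$ that occurs.
\end{proof}

We next turn to the modular inversion. Let $\CF(\Phi)(\bk):=\int_{\R^n}\Phi(\by)e(\by\cdot\bk)d\by$. If $\chi$ is invariant under the lattice $\Lambda_0$, we set $\chi^\vee(\bk):=\mathrm{vol}(\R^n/\Lambda_0)^{-1}\sum_{\bx\in\Q^n/\Lambda_0}\chi(\bx)e(-\bx\cdot\bk)$ for $\bk\in\Lambda_0^*$, and $\chi^\vee(\bk):=0$ otherwise. Poisson summation for a Schwartz function $\Phi$ then reads
\begin{equation}\label{eq:poisson}
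\sum_{\bx}\chi(\bx)\Phi(\bx)=\sum_{\bk}\chi^\vee(\bk)\CF(\Phi)(\bk).
\end{equation}
Completing the square for $\sigma\in i\R_{>0}$ and continuing analytically, we obtain for $\sigma\in\IH$
\begin{align}
\CF\big(\phi\, e(-Q/\sigma)\big)(\bk)&=(-i\sigma)^{\frac n2}e(\sigma Q(\bk))E_\phi(u_\sigma\bk),\label{eq:gauss}\\
\int_\R y\,e\left(-\frac{y^2}{2\sigma}+yk\right)dy&=i(-i\sigma)^{\frac32}k\,e\left(\frac{\sigma k^2}2\right).\label{eq:gauss1}
\end{align}
By \eqref{eq:der}, we have $\frac{\partial}{\partial u}\wh\Psi=\sum_{\bv}W_{\bv,\chi}$, where the contribution of the wall $\bv$ is
\[
W_{\bv,\chi}(\tau,u):=\sum_{\bx}\chi(\bx)\,(\bv\cdot\bx)\,e\left(\tfrac12(\bv\cdot\bx)^2w\right)E_{\partial_{\bv}\phi}(u\bx_\perp)\,q^{Q(\bx_\perp)} .
\]
The first formula below is the inversion law of \cite{BKMN}. We also need it for each wall separately.

\begin{lem}\label{lem:S}
With $(\tau',u'):=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)(\tau,u)=\big(-\frac1\tau,-\frac u{\sqrt\tau\sqrt w}\big)$, we have
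\[
\wh\Psi_{\chi,\phi}(\tau,u)=(-i\tau)^{-\frac n2}\wh\Psi_{\chi^\vee,\phi}(\tau',u'),\qquad
W_{\bv,\chi}(\tau,u)=i(-iw)^{-\frac32}(-i\tau)^{-\frac{n-1}2}W_{\bv,\chi^\vee}(\tau',u').
\]
\end{lem}

\begin{proof}
By analytic continuation we may take $\tau=it$ and $u>0$. Put $b:=t+u^2$, so that $u'=iu/\sqrt{tb}$. Inserting $E_\phi(u\bx)=u^n\int\phi(\by)e^{-\pi u^2|\by-\bx|^2}d\by$ and integrating over $\bx$ first, we find that the Fourier transform of $E_\phi(u\bx)e^{-\pi t|\bx|^2}$ is
\[
\frac{u^n}{b^{n/2}}\int_{\R^n}\phi(\by)\exp\left(-\frac\pi b\left(u^2t|\by|^2-2iu^2\by\cdot\bk+|\bk|^2\right)\right)d\by=t^{-\frac n2}E_\phi(u'\bk)e^{-\pi|\bk|^2/t}.
\]
Now \eqref{eq:poisson} gives the first formula. For the second, use the same computation on $\bv^\perp$, and \eqref{eq:gauss1} with $\sigma=-1/w$ on $\R\bv$.
\end{proof}

Finally, let $\CU_n^r$ be the span of the functions
\begin{equation}\label{eq:U}
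g(\tau)\,\CI(\theta_1,\dots,\theta_d;\tau,u),\qquad 0\le d\le r.
\end{equation}
Here $g$ is a holomorphic modular form of weight $\frac{n-d}2$ and the $\theta_j$ are cusp forms of weight $\frac32$, all on congruence subgroups. The iterated Eichler integral $\CI$ equals $1$ for $d=0$, and otherwise
\[
\CI(\theta_1,\dots,\theta_d;\tau,u):=\int_0^u\theta_1(\tau+it^2)\,\CI(\theta_2,\dots,\theta_d;\tau,t)\,dt .
\]

\begin{lem}\label{lem:U}
The space $\CU_n^r$ contains $\wh\Psi^{\rm rat}$, is stable under the weight $\frac n2$ action of $\SL_2(\Z)$, and is contained in $\wh\FF^r_{n/2}$. The coefficient of $q^N$ in any of its elements is a linear combination of functions $J(\ba;u)$ with all $a_j^2$ rational.
\end{lem}

\begin{proof}
A rational frame $V$ splits $\Q^n$ orthogonally into $d$ lines and a complement, and $\chi$ is a finite sum of products of periodic functions on these summands. Hence $\Xi_V$ is a sum of functions \eqref{eq:U} with theta series $g$ and unary theta series $\theta_j$.

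For fixed $\tau$, the action of $\gamma$ multiplies $du$ by the quotient of the automorphy factors of weight $\frac12$ in $\tau$ and weight $\frac32$ in $w$. Therefore $\CI(\theta_1,\dots,\theta_d)|_{d/2}\gamma=\CI(\theta_1|_{3/2}\gamma,\dots,\theta_d|_{3/2}\gamma)$. This gives stability, and modularity with a multiplier of finite image. The limit $u\to+\infty$ exists because cusp forms decay exponentially, and \eqref{eq:false} holds with $r_j=-\frac12$. For the last claim, insert the Fourier expansions of $g$ and the $\theta_j$ and use the last formula of Lemma \ref{lem:exp}.
\end{proof}

\section{Recovering the Completion from the $q$-Series}\label{sec:inv}

In this section $n\ge1$. Choose $D_0\in\N$ such that $\chi$ and $\chi^\vee$ are supported on $\CL:=D_0^{-1}\Z^n$ and invariant under $D_0\Z^n$. We call $D$ sufficiently divisible if $DQ(\CL)\subseteq\Z$ and $D$ is a multiple of $8D_0^2$ and of the numerator and denominator of the determinant of $Q$. For a prime $p\equiv1\pmod D$, the form $Q$ is then nondegenerate on $\CL/p\CL$, and its determinant is a square modulo $p$ by quadratic reciprocity. Hence
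\begin{equation}\label{eq:gausssum}
\sum_{\bm j\in\CL/p\CL}e_p\big(\bx\cdot\bm j-aQ(\bm j)\big)=\left(\frac ap\right)^np^{\frac n2}e_p\big(\bar aQ(\bx)\big)\qquad(\bx\in\CL,\ p\nmid a).
\end{equation}
We fix $N\in\frac1D\Z$. Implied constants may depend on the datum, $D$, and $N$, and $X$ is large. We write $\delta_{\mathcal S}:=1$ if the statement $\mathcal S$ is true, and $\delta_{\mathcal S}:=0$ if it is false.

\begin{lem}\label{lem:twist}
For a Schwartz function $\Phi$ and a prime $p\equiv1\pmod D$, we have
\[
p^{-\frac n2-1}\sum_{\bx}\chi(\bx)\Phi\Big(\frac{\bx}p\Big)K_p(Q(\bx),N)=\sum_{\bk}\chi^\vee(\bk)\CF(\Phi)(\bk)\left(\delta_{p\mid D(Q(\bk)-N)}-\frac1p\right).
\]
\end{lem}

\begin{proof}
Let $\bm j\in\CL$, and apply \eqref{eq:poisson} to $\by\mapsto\Phi(\by/p)\,e\big(\frac{1-p}p\by\cdot\bm j\big)$. Its Fourier transform at $\bk_0$ is $p^n\CF(\Phi)(\bk)$, where $\bk=p\bk_0+(1-p)\bm j$. For $\bk_0\in\CL$ we have $\bk-\bk_0\in D\CL$, so $\chi^\vee(\bk)=\chi^\vee(\bk_0)$. Thus
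\[
p^{-n}\sum_{\bx}\chi(\bx)\Phi\Big(\frac{\bx}p\Big)e_p(\bx\cdot\bm j)=\sum_{\bk\in\bm j+p\CL}\chi^\vee(\bk)\CF(\Phi)(\bk).
\]
Multiply by $\frac1p\sum_{a=1}^{p-1}e_p(a(N-Q(\bm j)))$, sum over $\bm j\in\CL/p\CL$, and use \eqref{eq:gausssum}.
\end{proof}

Lattice points can lie extremely close to an irrational wall, so we move the wall before we smooth the sign. Replacing a real vector by a rational one with the same signs on small lattice points is a device from integer programming \cite{FT}. Dyadic decompositions of sharp cutoffs were used for theta sums in \cite{CM}.

\begin{lem}\label{lem:smooth}
Let $\bmm$ be a unit vector. There is a smooth function $S:\R^n\to[-1,1]$ with bounded derivatives, depending on $X$, that has the following properties.
\begin{enumerate}
\item We have $S(\bx/p)=\sgn(\bmm\cdot\bx)$ for all $p\in[X,2X]$ and all $\bx\in\CL$ with $|\bx|\le X^2$.
\item We have $\int_{\R^n}|S(\by)-\sgn(\bmm\cdot\by)|(1+|\by|)^{-2n-2}d\by\ll X^{-1}$.
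\item We have $S(\by)=\int e(-\by\cdot\bm\xi)\,d\mu(\bm\xi)$ for a complex measure $\mu$ with $\int\log(3+|\bm\xi|)\,d|\mu|(\bm\xi)\ll(\log X)^2$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $C$ be the set of all $\bmm'\in\R^n$ with $\sgn(\bmm'\cdot\bx)=\sgn(\bmm\cdot\bx)$ for every $\bx\in\CL$ with $|\bx|\le X^2$. It is a relatively open polyhedral cone, it contains $\bmm$, and its closure contains no line. Each extreme ray of the closure is cut out by $n-1$ independent equations $\bmm'\cdot\bx=0$ with such $\bx$. By Cramer's rule, it is spanned by a vector of $\CL^*$ of length $O(X^{2n-2})$. The sum of a maximal linearly independent set of these vectors lies in $C$. Normalizing it, we get a unit vector $\bmm'\in C$ such that $|\bmm'\cdot\bx/p|$ is zero or lies in $[X^{-2n},X]$ for $\bx$ and $p$ as in (1).

If $\varepsilon:=|\bmm-\bmm'|$ is nonzero, then the vector $\frac{X^2}{2\varepsilon}(\bmm-\bmm')$ has inner products $\frac14\varepsilon X^2$ with $\bmm$ and $-\frac14\varepsilon X^2$ with $\bmm'$. A nearest point of $\CL$ has inner products of equal sign. Hence $\varepsilon\ll X^{-2}$.

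Fix a smooth even function $\eta:\R\to[0,1]$ that is supported in $[-1,1]$ and equals $1$ on $[-\frac12,\frac12]$. Let $H$ be the power of $2$ in $[X^{2n},2X^{2n})$, and put
\[
S(\by):=s(\bmm'\cdot\by),\qquad s(t):=\sgn(t)\big(\eta(t/H)-\eta(Ht)\big).
\]
Then (1) holds. The integrand in (2) vanishes unless $|\by|\ge H/2$ or $|\bmm'\cdot\by|\le H^{-1}+\varepsilon|\by|$, which gives (2). Finally, $s$ is a sum of $O(\log X)$ dilates, by factors in $[H^{-1},H]$, of the fixed smooth compactly supported function $\sgn(t)(\eta(t)-\eta(2t))$. Fourier inversion in $t$ gives (3).
\end{proof}

For a Schwartz function $\Phi$, let $\|\Phi\|:=\sup_{\by}(1+|\by|)^{2n+2}\big(|\Phi(\by)|+|\CF(\Phi)(\by)|\big)$.

\begin{prop}\label{prop:avg}
For every kernel $\phi$ we have, uniformly in $\Phi$,
\[
\frac1{|\CP_X|}\sum_{p\in\CP_X}p^{-\frac n2-1}\sum_{\bx}\chi(\bx)\phi(\bx)\Phi\Big(\frac{\bx}p\Big)K_p(Q(\bx),N)
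=\sum_{Q(\bk)=N}\chi^\vee(\bk)\CF(\phi\Phi)(\bk)+O\left(\frac{\|\Phi\|}{\sqrt X}\right).
\]
\end{prop}

\begin{proof}
We may assume that $\phi$ is a product of signs. Let $\phi_X$ be the product of the corresponding functions from Lemma \ref{lem:smooth}. Replacing $\phi(\bx)$ by $\phi_X(\bx/p)$ changes the left-hand side by
\[
\ll\|\Phi\|\sum_{\bx\in\CL,\ |\bx|>X^2}(|\bx|/X)^{-2n-2}\ll\|\Phi\|X^{-2}.
\]
After this replacement, Lemma \ref{lem:twist} turns the left-hand side into
\[
\sum_{\bk}\chi^\vee(\bk)\CF(\phi_X\Phi)(\bk)\,\varpi(\bk),\qquad
\varpi(\bk):=\frac1{|\CP_X|}\sum_{p\in\CP_X}\left(\delta_{p\mid D(Q(\bk)-N)}-\frac1p\right).
\]
For the finitely many $\bk\in\CL$ with $Q(\bk)=N$, we have $\varpi(\bk)=1+O(X^{-1})$. Lemma \ref{lem:smooth} (2) gives $\CF(\phi_X\Phi)(\bk)=\CF(\phi\Phi)(\bk)+O(\|\Phi\|X^{-1})$, so these $\bk$ produce the main term.

For all other $\bk\in\CL$, the nonzero integer $D(Q(\bk)-N)$ has $O(\log(3+|\bk|)/\log X)$ prime factors in $\CP_X$. Since $|\CP_X|\gg X/\log X$, we get $\varpi(\bk)\ll X^{-1}\log(3+|\bk|)$. Now $\CF(\phi_X\Phi)=\mu*\CF(\Phi)$, where $\mu$ is the convolution of the measures from Lemma \ref{lem:smooth} (3). As $\log(3+|\bm\xi|)$ is subadditive and at least $1$,
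\[
\sum_{\bk\in\CL}\log(3+|\bk|)\,|\CF(\phi_X\Phi)(\bk)|\ll\|\Phi\|\int\log(3+|\bm\xi|)\,d|\mu|(\bm\xi)\ll\|\Phi\|(\log X)^{O(1)}.
\]
So the remaining $\bk$ contribute $O(\|\Phi\|X^{-1}(\log X)^{O(1)})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:inv}]
Take $\Phi=e(-Q/\sigma)$ in Proposition \ref{prop:avg} and use \eqref{eq:gauss}. For the last claim, apply the formula to the difference of the two data. It shows that each Fourier coefficient of $\wh\Psi_{\chi^\vee,\phi}$ vanishes for $u$ in an open set, and hence identically. By Lemma \ref{lem:S}, $\wh\Psi_{\chi,\phi}=0$.
\end{proof}

\section{False Modular Forms along Ford Circles}\label{sec:ford}

We now isolate a property of false modular forms that involves only the $q$-series. For $L\in\N$, put $\Delta y(s):=y(s+L)-y(s)$. Consider a family of functions $y$ on $[10,\infty)$, each carrying a parameter $c\ge1$. We call it \emph{regular} if there are $L\in\N$ and $A>0$ such that, uniformly in the family,
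\[
\Delta^\ell y(s)\ll_\ell c^As^{A-\ell}\qquad\text{for all }\ell\ge0 .
\]
One may replace $L$ by any multiple. Sums and products of regular families are regular, by the Leibniz rule for $\Delta$. Uniformly bounded $L$-periodic functions form a regular family. So do the functions $Y(s+i)$, if $Y$ is holomorphic and uniformly $O((c|\sigma|)^A)$ on
\[
\Sigma:=\{\sigma\in\CC:\ \re\sigma>4,\ |\im\sigma|<\re\sigma-1\}.
\]
This follows from Cauchy's estimates on the disc of radius $s/4$ about $s+i$.

We call a function $f$ on $\IH$ \emph{tame} if the family
\[
s\mapsto f\left(\frac ac-\frac1{c^2(s+i)}\right),\qquad c\ge1,\ \gcd(a,c)=1,
\]
is regular. The argument of $f$ runs along the Ford circle at $\frac ac$. Finite sums of tame functions are tame.

If $\frac{\partial}{\partial w}\bff=\CN\bff$ with $\CN$ strictly upper triangular, then the values of $\bff$ at the two ends of a path with fixed $\tau$ are related by a \emph{transport matrix}. It is a finite sum of iterated integrals of $\CN dw$ along the path.

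\begin{prop}\label{prop:falsetame}
Every false modular form is tame.
\end{prop}

\begin{proof}
Let $\wh f$ be a completion of $f$. Collect $\wh f_1:=\wh f$ and all functions $\wh g_j$ arising from repeated use of \eqref{eq:false} in a vector $\bff=(\wh f_j)_j$, with weights $k_j$. Then $\frac{\partial}{\partial w}\bff=\CN\bff$, where $\CN$ is strictly upper triangular with entries of the form $u^{2\kappa}h(w)$, $h\in\MM_{2+\kappa}$. The vector $\bff^\gamma:=(\wh f_j|_{k_j}\gamma)_j$ satisfies the same system with each $h$ replaced by $h|_{2+\kappa}\gamma$. Since the multipliers are unitary, all these translates lie in bounded subsets of finite-dimensional spaces. They have a common period $L$ in $\tau$, respectively in $w$.

\emph{Step 1.} We show that
\begin{equation}\label{eq:ell}
f(\tau)=\bm\lambda(\tau)\bff(\tau,1)\qquad(\tau\in\IH)
\end{equation}
for a row vector $\bm\lambda$ that is holomorphic for $\im\tau>-1$. The transport matrix $Y(\tau,t)$ from $w=\tau+i$ to $w=\tau+it$, with $t\ge1$ and $u>0$, is made of iterated integrals of the functions $t^\kappa h(\tau+it)$. It is therefore holomorphic for $\im\tau>-1$. Consider the continuous functions of $(\tau,t)$, holomorphic in $\tau$ on this half-plane, that for every $K>0$ have the form
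\[
\sum_\iota y_\iota(\tau)b_\iota(t)+O\big(e^{-Kt}\big)
\]
locally uniformly in $\tau$. Here the sum is finite, the $y_\iota$ are holomorphic, and the $b_\iota$ are continuous and of at most exponential growth. Truncating the Fourier series of $h$ shows that $t^\kappa h(\tau+it)$ is such a function. The class is closed under sums and products. It is also closed under $\int_1^t$, as one sees by writing $\int_1^t=\int_1^\infty-\int_t^\infty$ for the remainder. Hence the first row of $Y(\tau,t)$ is $\sum_\iota\by_\iota(\tau)b_\iota(t)+o(1)$. Extend $\lim_{t\to\infty}$ to a linear functional $\mathrm{LIM}$ on the space of all functions on $[1,\infty)$. Then \eqref{eq:ell} holds with $\bm\lambda:=\sum_\iota\mathrm{LIM}(b_\iota)\by_\iota$.

\emph{Step 2.} Since $f$ has period $L$, we may assume $0\le\frac ac<L$. Choose $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\SL_2(\Z)$, and put $x:=-\frac dc$ and $\sigma:=s+i$. Then
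\[
\tau':=\gamma(x+\sigma)=\frac ac-\frac1{c^2\sigma},\qquad\gamma\left(x+\frac i{c^2}\right)=\frac ac+i .
\]
Starting from \eqref{eq:ell} at $\tau'$, we move $w$ along the segment from $\tau'+i$ to $\frac ac+i$. We then pull back by $\gamma$, and move $w$ from $x+ic^{-2}$ to $x+i$ along a path specified below. On this path $u=u_{\sigma+x-w}$. We obtain
\begin{equation}\label{eq:transport}
f(\tau')=\bm\lambda(\tau')\,Y_1(\sigma)\operatorname{diag}\big((c\sigma)^{k_j}\big)\,Y_2(\sigma)\,\bff^\gamma(x+i+s,u_s),
\end{equation}
with transport matrices $Y_1$ and $Y_2$. For $\sigma\in\Sigma$ we have $|\tau'-\frac ac|<\frac14$. So $\bm\lambda(\tau')$ and $Y_1(\sigma)$ are holomorphic and uniformly bounded on $\Sigma$.

The open Ford discs, that is, the images of $\{\im w>1\}$ under $\SL_2(\Z)$, are pairwise disjoint and contain neither $x+ic^{-2}$ nor $x+i$. Take the vertical segment between these two points, and replace each chord that it cuts from a Ford disc by the shorter boundary arc. The resulting path has length at most $\frac\pi2$, and on it $c^{-2}\le\im w\le1$ and $|w-x|\le2$. All its points are equivalent to points of a fixed compact subset of $\IH$. By unitarity, $(\im w)^{1+\kappa/2}(h|\gamma)(w)$ is uniformly bounded on the path. Hence $Y_2$ is holomorphic and $O((c|\sigma|)^A)$ on $\Sigma$ for some $A$.

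\emph{Step 3.} It remains to treat the last factor of \eqref{eq:transport}. We show by induction on the depth that the functions
\[
y(s):=\big(\wh f|\gamma\big)(x+i+s,u_s),\qquad\gamma\in\SL_2(\Z),\ x\in\R,
\]
form a regular family with parameter $1$. In depth zero they are $L$-periodic and uniformly bounded. In general, periodicity gives $y(s+L)=(\wh f|\gamma)(x+i+s,u_{s+L})$, so \eqref{eq:false} yields
\[
\Delta y(s)=-\sum_j\int_0^Lu_{s+t}^{2r_j}\,(h_j|\gamma)(x-t+i)\,\big(\wh g_j|\gamma\big)\big((x-t)+i+(s+t),u_{s+t}\big)\,dt .
\]
By induction, the functions $\Delta y$ form a regular family. The functions $y$ are uniformly bounded on $[10,10+L]$, so they form a regular family as well.
\end{proof}

\begin{prop}\label{prop:quantumtame}
Every moderate quantum modular form is tame.
\end{prop}

\begin{proof}
Write $\frac ac=[a_0;a_1,\dots,a_l]$ as a continued fraction with $l$ odd, and let $c'\le c$ be the denominator of the penultimate convergent. For $\sigma\in\Sigma$, put $z_{l+1}:=\sigma-\frac{c'}c$ and $z_j:=a_j+1/z_{j+1}$. Then $z_0=\frac ac-\frac1{c^2\sigma}$. The points $z_1,\dots,z_{l+1}$ lie in the right half of $\mathcal C$, and $1\le|z_j|\le2a_j$ for $1\le j\le l$. The points $\tau_j:=(-1)^jz_j$ satisfy $\tau_j=(-1)^ja_j-1/\tau_{j+1}$, and they lie in $\IH$ if $\sigma$ does. In that case \eqref{eq:quantum} gives
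\[
\bff(z_0)=\rho^{a_0}\,\Omega(\tau_1)\,\rho^{-a_1}\,\Omega(\tau_2)\cdots\rho^{-a_l}\,\Omega(\tau_{l+1})\,\bff\Big(\sigma-\frac{c'}c\Big).
\]
The product of matrices is holomorphic on $\Sigma$. It is bounded by a fixed power of $c|\sigma|$, because $a_1\cdots a_l\le c$ and $l\ll\log(2c)$. For $\sigma=s+i$, the last factor is periodic and uniformly bounded.
\end{proof}

We also record that Eichler integrals are quantum modular in our sense. The argument is that of \cite[Theorem 1.5]{BN}.

\begin{lem}\label{lem:Uquantum}
The limit of any element of $\CU_n^r$ is a moderate quantum modular form.
\end{lem}

\begin{proof}
Choose finite-dimensional spaces of modular forms and of cusp forms that are stable under $\SL_2(\Z)$ and contain the forms $g$ and $\theta_j$ that occur. Let $\bff$ be the vector of all products $g\,\CI(\theta_1,\dots,\theta_d)$ with $d\le r$ formed from basis elements, and let $\bff_\infty$ be its limit. The translation acts on $\bff$ by a matrix of finite order. Moreover $\frac{\partial}{\partial w}\bff=\CN\bff$, where $\CN$ is strictly upper triangular with entries $\theta(w)/(2iu)$. Since these decay exponentially, $\bff_\infty$ is also the limit along any other vertical line, if $\re u>0$.

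Let $\tau\in\IH\cap\mathcal C$, and move $w=it$ from $i\infty$ to $0$ with $u=\sqrt{t+i\tau}$. The transport matrix $Y(\tau)$ consists of iterated integrals of $\theta(it)\,dt/(2\sqrt{t+i\tau})$. As $|t+i\tau|\ge|\re\tau|$, it is holomorphic and $O(1+|\tau|^{-r/2})$ on $\mathcal C$. Now let $t\to0$ in the transformation law under $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. This expresses $\bff_\infty(-1/\tau)$ as $Y(\tau)\bff_\infty(\tau)$ multiplied by a constant matrix, by half-integral powers of $\tau$, and by signs. The signs come from the parities $(-1)^d$ of the components in $u$ and are constant on each half of $\IH\cap\mathcal C$. So $\bff_\infty$ satisfies \eqref{eq:quantum}, and a change of basis makes the given limit a component.
\end{proof}

\section{Cancellation of the Irrational Walls}\label{sec:cancel}

The link between tameness and the walls is the following weak form of Theorem \ref{thm:main} (3):
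\begin{equation}\label{eq:R}
\beta(N,\ba)=0\qquad\text{whenever }|\ba|^2\notin\Q .
\end{equation}
To obtain it, we let the primes in Theorem \ref{thm:inv} grow like a large power of $\sigma$.

\begin{prop}\label{prop:R}
If the false theta function $F$ of $(Q,\chi,\phi)$ is tame, then $(Q,\chi^\vee,\phi)$ satisfies \eqref{eq:R}.
\end{prop}

\begin{proof}
We may assume $n\ge1$ and $N\in\frac1D\Z$. Let $G(s)$ be the left-hand side of the formula in Theorem \ref{thm:inv} for $\sigma=s+i$. The function $\Phi=e(-Q/\sigma)$ satisfies $\|\Phi\|\ll s^{2n+2}$. Opening $K_p$ in Proposition \ref{prop:avg}, we find
\[
G(s)=\frac1{|\CP_X|}\sum_{p\in\CP_X}p^{-\frac n2-1}\sum_{a=1}^{p-1}\left(\frac ap\right)^ne_p(\bar aN)\,F\left(\frac{(1-p)a}p-\frac1{p^2(s+i)}\right)+O\left(\frac{s^{2n+2}}{\sqrt X}\right).
\]
We apply $\Delta^\ell$ with $X$ fixed. Tameness gives
\[
\Delta^\ell G(s)\ll_\ell X^As^{A-\ell}+s^{2n+2}X^{-\frac12}
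\]
for all large $X$, where $A$ does not depend on $\ell$. Given $K>0$, choose $X=s^{4n+4+2K}$ and $\ell\ge A(4n+5+2K)+K$. Then
\begin{equation}\label{eq:decay}
\Delta^\ell G(s)\ll s^{-K}\qquad(s\to\infty).
\end{equation}

On the other hand, let $\beta^\vee$ denote the coefficients for $(Q,\chi^\vee,\phi)$. Since $u_\sigma^2=i\sigma$, equation \eqref{eq:beta} and Lemma \ref{lem:ind} write $G(s)$ as a finite sum $\sum_\xi e(\xi s)y_\xi(s)$ over the frequencies $\xi=N-\frac12|\ba|^2$. Each $y_\xi$ has an asymptotic expansion in descending powers of $s^{1/2}$. Suppose that $\beta^\vee(N,\ba)\ne0$ for a word whose frequency $\xi_0$ is irrational. By Lemma \ref{lem:ind}, the expansion of $y_{\xi_0}$ has a nonzero leading term $Cs^\kappa$.

The function $\Delta^\ell G$ has an expansion of the same shape. It contains the term
\[
\big(e(\xi_0L)-1\big)^\ell\,C\,e(\xi_0s)s^\kappa ,
\]
which is nonzero for every $\ell$. So the highest power of $s$ in this expansion is at least $s^\kappa$. Its coefficient is a nonzero trigonometric polynomial, which does not tend to zero. This contradicts \eqref{eq:decay} if $K>-\kappa$.
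\end{proof}

Condition \eqref{eq:R} says nothing directly about lattice points at which an irrational frame produces a rational $|\ba|^2$. For frames of length $n$, this is the case at every point. A second application of Proposition \ref{prop:avg} supplies the missing information.

\begin{prop}\label{prop:cancel}
If a datum satisfies \eqref{eq:R}, then $\wh\Psi=\wh\Psi^{\rm rat}$.
\end{prop}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. We first prove that
\begin{equation}\label{eq:irr}
\sum_{\bv\text{ irrational}}W_{\bv,\chi}=0 .
\end{equation}
For an irrational wall $\bv$, the $\Q$-vector space $\bv\cdot\Q^n\subset\R$ has finite dimension at least two. The set
\begin{equation}\label{eq:Z}
Z_{\bv}:=\{\bx\in\Q^n:(\bv\cdot\bx)^2\in\Q\}=\bigcup_{b\text{ squarefree}}\{\bx\in\Q^n:\bv\cdot\bx\in\sqrt b\,\Q\}
\end{equation}
is therefore a union of proper subspaces. Since the numbers $\sqrt b$ are linearly independent over $\Q$, all but finitely many of these subspaces equal $\Q^n\cap\bv^\perp$. Let $\phi_{\bv}$ be zero on their real spans and equal to $(\partial_{\bv}\phi)^*$ elsewhere. Then $\phi_{\bv}$ is a kernel that equals $\partial_{\bv}\phi$ almost everywhere.

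For a rational wall, $(\bv\cdot\bx)^2$ is always rational. Hence \eqref{eq:R} for words of length one shows that
\begin{equation}\label{eq:odd}
\sum_{\bv\text{ irrational}}\ \sum_{Q(\bx)=\nu}\chi(\bx)\phi_{\bv}(\bx)\,g(\bv\cdot\bx)=\sum_{a>0,\ a^2\notin\Q}\beta(\nu,(a))\,g(a)=0
\end{equation}
for every $\nu\in\Q$ and every odd function $g$. For $\sigma,\sigma'\in\IH$, put
\[
\Phi_{\bv}(\by):=(\bv\cdot\by)\,e\left(-\frac{(\bv\cdot\by)^2}{2\sigma'}-\frac{Q(\by_\perp)}\sigma\right).
\]
On the sphere $Q(\bx)=\nu$, the value $\Phi_{\bv}(\bx/p)$ is an odd function of $\bv\cdot\bx$, and this function does not depend on $\bv$. Apply Proposition \ref{prop:avg} to $\phi_{\bv}$ and $\Phi_{\bv}$, and sum over the irrational walls. The left-hand side vanishes by \eqref{eq:odd}. Let $X\to\infty$, and evaluate the Fourier transforms by \eqref{eq:gauss} on $\bv^\perp$ and \eqref{eq:gauss1} on $\R\bv$. After removing a common nonzero factor, we get
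\[
\sum_{\bv\text{ irrational}}\ \sum_{Q(\bk)=N}\chi^\vee(\bk)\,(\bv\cdot\bk)\,e\left(\tfrac12(\sigma'-\sigma)(\bv\cdot\bk)^2\right)E_{\partial_{\bv}\phi}(u_\sigma\bk)=0 .
\]
As $\sigma'\to0$, this becomes the coefficient of $q^N$ in $\sum_{\bv\text{ irrational}}W_{\bv,\chi^\vee}$ at $u=u_\sigma$. So that sum vanishes identically, and Lemma \ref{lem:S} gives \eqref{eq:irr}.

For a rational wall $\bv$, write $\chi$ as a finite sum of products of periodic functions on $\Q^n\cap\R\bv$ and $\Q^n\cap\bv^\perp$. This expresses $W_{\bv,\chi}$ as a sum of unary theta series in $w$ times completions of rank $n-1$ with kernel $\partial_{\bv}\phi$. Choose a basis
\[
\theta_j(w)=\sum_{a>0,\ a^2\in\Q}t_j(a)\,a\,e\left(\tfrac12a^2w\right)
\]
of the span of all these unary theta series, and regroup. By \eqref{eq:irr}, we obtain data of rank $n-1$, with completions $\wh\Psi_j$ and coefficients $\beta_j$, such that
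\begin{equation}\label{eq:rec}
\frac{\partial\wh\Psi}{\partial u}=\sum_j\theta_j(w)\wh\Psi_j,\qquad
\frac{\partial\wh\Psi^{\rm rat}}{\partial u}=\sum_j\theta_j(w)\wh\Psi_j^{\rm rat}.
\end{equation}
The second identity holds because a nonempty rational frame of $\phi$ is a rational wall $\bv$ followed by a rational frame of $\partial_{\bv}\phi$.

Insert \eqref{eq:beta} into the first identity, integrate each Fourier coefficient from $u=+\infty$, and use Lemma \ref{lem:ind}. For all $a>0$ with $a^2\in\Q$, this gives
\[
\beta\big(N+\tfrac12a^2,(a,\ba)\big)=\sum_jt_j(a)\beta_j(N,\ba).
\]
If $|\ba|^2\notin\Q$, then the left-hand side vanishes for all such $a$. The $t_j$ are linearly independent, so $\beta_j(N,\ba)=0$. Thus the data of rank $n-1$ satisfy \eqref{eq:R}, and $\wh\Psi_j=\wh\Psi_j^{\rm rat}$ by induction. By \eqref{eq:rec}, the difference $\wh\Psi-\wh\Psi^{\rm rat}$ does not depend on $u$. It vanishes at $u=0$, where only the empty frame contributes.
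\end{proof}

We can now assemble the proof of the main result.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Condition (3) implies \eqref{eq:R}, and hence (4) by Proposition \ref{prop:cancel}. By Lemmas \ref{lem:U} and \ref{lem:Uquantum}, (4) implies (5) and (2). Clearly (5) implies (1). By Propositions \ref{prop:falsetame} and \ref{prop:quantumtame}, each of (1) and (2) implies that $\psi$ is tame.

Now suppose that $F$ or $\psi$ is tame. Note that $\psi$ is the false theta function with kernel $\phi^*$, and that $E_{\phi^*}=E_\phi$. In both cases, Proposition \ref{prop:R} therefore shows that $(Q,\chi^\vee,\phi)$ satisfies \eqref{eq:R}. Proposition \ref{prop:cancel} and Lemma \ref{lem:U} give $\wh\Psi_{\chi^\vee,\phi}\in\CU_n^r$. Since this space is stable under $\SL_2(\Z)$, Lemma \ref{lem:S} gives $\wh\Psi_{\chi,\phi}\in\CU_n^r$. The last claim of Lemma \ref{lem:U}, together with \eqref{eq:beta} and Lemma \ref{lem:ind}, yields (3). So the five conditions are equivalent, and they hold whenever $F$ is tame.

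The difference $F-\psi$ is a sum over the union of the proper subspaces $\Q^n\cap\bmm_j^\perp$. By inclusion and exclusion, it is a linear combination of false theta functions of rank less than $n$. Induction gives the decomposition of $F$. A false theta function of smaller rank can be regarded as one of rank $n$ whose kernel is supported on a proper subspace, and its completion in rank $n$ is then zero. So Theorem \ref{thm:inv} shows that $\psi_n=\psi$ in every such decomposition, and uniqueness follows by induction.

Finally, let $F$ be a sum of false modular forms. Then $F$ is tame, so $\psi_n$ satisfies (5). Hence $F-\psi_n$, which comes from a datum of rank $n-1$, is again a sum of false modular forms, and we conclude by induction. The converse is clear.
\end{proof}

\section{Products of Signs and Generic Cones}\label{sec:ex}

We first apply the criterion to the kernels considered in \cite{BKMN}.

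\begin{proof}[Proof of Corollary \ref{cor:main}]
The frames of $\phi$ are obtained by applying the Gram--Schmidt process to sequences of distinct vectors $\bmm_j$. If $S$ is the set of indices in the sequence, then almost everywhere
\begin{equation}\label{eq:GS}
\partial_V\phi(\bx)=2^{|S|}\prod_{j\notin S}\sgn(\bmm_{j\perp S}\cdot\bx),
\end{equation}
where $\bmm_{j\perp S}$ is the component of $\bmm_j$ orthogonal to the $\bmm_l$ with $l\in S$.

(1) Only the empty frame is rational, so $\wh\Psi^{\rm rat}$ is the stated theta function. For odd $r$, the kernel is odd and $E_\phi(\bm0)=0$.

(2) Suppose that a sequence contains an index larger than $s$, and let $j$ be the first such index. If its frame were rational, then the span of $\bmm_1,\dots,\bmm_s,\bmm_j$ would be defined over $\Q$. So the rational frames are those with $S\subseteq\{1,\dots,s\}$. Let $\Xi_S$ be the sum of the $\Xi_V$ over all orderings of $S$. By \eqref{eq:GS}, $\wh\Psi^{\rm rat}$ is a linear combination of these $\Xi_S$. For the same reason, the completion with kernel $\prod_{j\in S}\sgn(\bmm_j\cdot\bx)$ equals $2^{|S|}\Xi_S$ plus a combination of the $\Xi_{S'}$ with $S'\subsetneq S$. Hence $\wh\Psi^{\rm rat}$ lies in the span of these completions, and the claim follows from Theorem \ref{thm:main}.

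(3) If all $\bmm_j$ are rational, then every $\psi_j$ in Theorem \ref{thm:main} comes from rational kernels and satisfies (4). Suppose now that $\bmm_1$ is irrational, and put $\bv_j:=\bmm_j/|\bmm_j|$. Take $\bm\mu$ in the Voronoi cell of $\Lambda$. We exclude the boundary of the cell, the set $Z_{\bv_1}$ from \eqref{eq:Z}, and the solutions of $\bv_j\cdot\bm\mu=\pm\bv_1\cdot\bm\mu$ and of $\bmm_{j\perp\{1\}}\cdot\bm\mu=0$ for $j>1$. The excluded rational points lie on finitely many rational affine hyperplanes. Any other $\bm\mu$ is the only vector of its length in $\Lambda+\bm\mu$, so
\[
\beta\big(Q(\bm\mu),(|\bv_1\cdot\bm\mu|)\big)=\pm2,\qquad(\bv_1\cdot\bm\mu)^2\notin\Q .
\]
Thus condition (3) of Theorem \ref{thm:main} fails.
\end{proof}

For cones in general position, the criterion says that rational isometries glue the facets to one another with canceling weights.

\begin{prop}\label{prop:glue}
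Let $(Q,\chi,\phi)$ be a single triple with $n\ge2$, and suppose that the coordinates of each $\bmm_j$ are linearly independent over $\Q$. Let $\mathrm O(Q)$ be the group of isometries of $(\Q^n,Q)$. Then $\psi$ is a false modular form if and only if, for every wall $\bv$,
\begin{equation}\label{eq:glue}
\sum_{g\in\mathrm O(Q)}\chi(g\bx)\,\partial_{g\bv}\phi(g\by)=0\qquad\text{for all }\bx\in\Q^n\text{ and almost all }\by\in\R^n.
\end{equation}
In this case $\psi$ is an ordinary theta function.
\end{prop}

\begin{proof}
For each wall, the map $\bx\mapsto\bv\cdot\bx$ is injective on $\Q^n$. Hence $g\mapsto g\bv$ is injective, and only finitely many $g$ contribute to \eqref{eq:glue}. If \eqref{eq:glue} holds, then $\sum_gW_{g\bv,\chi}=0$ for every wall. This sum counts each wall in the orbit of $\bv$ twice. So $\wh\Psi$ does not depend on $u$, and $\psi=\wh\Psi(\tau,0)$ is a theta function.

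Conversely, let $\psi$ be a false modular form, and let $\bx\in\Q^n\setminus Z_{\bv}$. Theorem \ref{thm:main} (3) gives
\[
\sum_{\bv'}\ \sum_{\substack{Q(\bx')=Q(\bx)\\ \bv'\cdot\bx'=\bv\cdot\bx}}\chi(\bx')(\partial_{\bv'}\phi)^*(\bx')=0,
\]
where $\bv'$ now runs over the walls with both signs. For each $\bv'$, the equation $\bv'\cdot g\bx=\bv\cdot\bx$ defines a linear map $g$ from a subspace of $\Q^n$ to $\Q^n$. Either $g\in\mathrm O(Q)$, and then $\bv'=g\bv$, or the $\bx$ in this subspace with $Q(g\bx)=Q(\bx)$ lie in a proper algebraic subset. So \eqref{eq:glue} holds for $\by=\bx$ outside a proper algebraic subset. Every coset of a lattice meets every nonempty open cone outside this subset. Since $\chi$ is periodic and the jumps are constant on the chambers of a finite hyperplane arrangement, we may vary $\bx$ and $\by$ independently.
\end{proof}

\noindent{\bf Examples.}
\begin{enumerate}
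\item For the series $f_b$ in \eqref{eq:fb}, the two walls are orthogonal. Hence $E_\phi(\bm0)=0$ and $\psi=f_b$. If $b$ is not a square, then both walls are irrational and the coefficient of $q$ is $2$. By Corollary \ref{cor:main} (1) and Theorem \ref{thm:main}, $f_b$ is then neither a sum of false modular forms nor a moderate quantum modular form.

\item Irrational walls can cancel without $\psi$ being zero. Let $\chi$ be the indicator function of the lattice $A_2$, let $\bmm_1$ be irrational, and let $\bmm_2$ be its rotation by $\frac\pi3$. On each nonzero orbit of this rotation in the lattice, $\sgn(\bmm_1\cdot\bx)\sgn(\bmm_2\cdot\bx)$ is positive four times and negative twice. So $\psi$ is one third of the theta function of $A_2$. For a single series, the conditions of Theorem \ref{thm:main} therefore cannot be replaced by the rationality of the $\bmm_j$.

\item Theorem \ref{thm:inv} does not extend to all measurable cones. For $n\ge2$, let $\phi$ be the indicator function of a cone of positive measure that contains no point of $\Q^n$, and let $\chi$ be the indicator function of a lattice. Then $F=0$, whereas $\wh\Psi(\tau,0)$ is a nonzero multiple of the theta function of the lattice.
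\end{enumerate}

\end{document}
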